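\documentclass[12pt]{amsart}

\newtheorem{fact}{Fact}[section]
\newtheorem{lemma}[fact]{Lemma}
\newtheorem{theorem}[fact]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[fact]{Definition}
\newtheorem{example}[fact]{Example}
\newtheorem{remark}[fact]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}_{-}}
\newcommand{\np}{\mathfrak{n}_{+}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\begin{abstract}
We give a short proof of the Poincar\'e-Birkhoff-Witt expansions, due to
Rim\'anyi, Stevens and Varchenko, of the canonical $U(\n)$-valued
differential form in types $A,B,C,D$. The coefficient of each root vector
is read off by letting the form act on one element of the Cartan subalgebra.
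\end{abstract}

\title[PBW Expansions via the Adjoint Action]{The Adjoint Action and
Poincar\'e-Birkhoff-Witt Expansions of the Canonical Differential Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $\g=\n\oplus\h\oplus\np$ be a complex simple Lie algebra. Schechtman and
Varchenko \cite{sv} solved the Knizhnik-Zamolodchikov equations with values in
a tensor product $V$ of highest weight modules by integrals
$$\int\Phi\ \Omega^V,$$
in which $\Phi$ is the master function and $\Omega^V$ is a rational
differential form. Evaluating $\Omega^V$ at critical points of $\Phi$ produces
the Bethe vectors of the Gaudin model \cite{rv}. All the forms $\Omega^V$ are
assembled from one form $\Omega^{\g}$ with values in $U(\n)$. It is given as a
sum over all monomials in the Chevalley generators. These monomials are
linearly dependent, so one would like to rewrite the sum in a basis.

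In \cite{rsv}, Rim\'anyi, Stevens and Varchenko did this for $\g$ of type
$A,B,C,D$, using a Poincar\'e-Birkhoff-Witt (PBW) basis. In type $A$ the
outcome is the form of Matsuo \cite{matsuo}. Their theorem has two parts. A
product formula expresses every coefficient through the coefficients
$\eta_\beta$ of the root vectors, and a list gives the functions $\eta_\beta$.

Most of the work in \cite{rsv} goes into the list. Monomials are identified
with flags of a hyperplane arrangement, and a recursion for the residues of
$\eta_\beta$ is derived. Each proposed function is then checked, type by type,
to satisfy this recursion and to annihilate the ideal of Serre relations.
Felder, Rim\'anyi and Varchenko \cite{frv} make the same two checks in the
language of trees. In \cite[Section 8]{leclerc}, Leclerc obtains closely
related formulas for dual root vectors in the quantum shuffle algebra from the
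theory of good Lyndon words.

In this paper we compute $\eta_\beta$ directly. We let $\Omega^{\g}$ act by
commutators on a fundamental coweight $h$. For the right choice of $h$, every
PBW monomial belonging to $\beta$, other than the root vector, begins with a
factor that commutes with $h$. So only $\eta_\beta$ survives in the PBW
expansion. In the defining sum, only the monomials that describe a chain of
roots survive, and there are one or two of them. For the long roots of $C_r$
we act from the other side. No arrangements, flags or residues occur, there is
no check against the Serre ideal, and the answer need not be known beforehand.
We use only the PBW theorem and the root space decomposition of $\g$.

The map $f_{a_1}\cdots f_{a_n}\mapsto[\ldots[[h,f_{a_1}],f_{a_2}],\ldots,f_{a_n}]$
is a version of Dynkin's bracketing operator \cite[Chapter 1]{reut}. In free Lie
algebras, words with a fixed first letter are known to be dual to such brackets
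in the multilinear case; see e.g.\ \cite[Lemma 2.3]{fm}. Our contribution is the
observation that this operator isolates $\eta_\beta$ for the orderings of
\cite{rsv}. For the product formula we keep the coproduct argument of
\cite{rsv}, and write it out without the duality between forms and flags.

Three constants in the preprint version of \cite{rsv} need correction: two
signs in type $B$ and a factor $2$ in type $C$. We prove the corrected formulas.
The Appendix compares the normalizations.

\section{Symmetrizers, words and other conventions}

\subsection{Symmetrizers and the star multiplication}
Let $\alpha_1,\ldots,\alpha_\ell$ be the simple roots of $\g$. We identify
$k\in\N^\ell$ with $\sum k_a\alpha_a$, and say that $k$ {\em contains} $\alpha_a$
exactly $k_a$ times. To $k$ we attach the variables
$t^{(a)}_1,\ldots,t^{(a)}_{k_a}$ of {\em color} $a$, for $a=1,\ldots,\ell$. We
abbreviate
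$$x_a=t^{(a)}_1,\qquad y_a=t^{(a)}_2.$$
The symbol $\sym$ denotes the sum over all color preserving permutations of the
variables attached to $k$; the context will determine $k$. Let $\F_k$ be the space
of rational functions of these variables and of one more variable $z$ which are
invariant under such permutations.

For $\phi\in\F_k$ and $\psi\in\F_{k'}$ put
$$\phi*\psi=\frac{1}{\prod_a k_a!\,k'_a!}\,\sym(\phi\,\psi)\ \in\F_{k+k'},$$
where $\phi$ and $\psi$ are written in complementary sets of $t$-variables. This is
the sum over all ways of distributing the variables between the two factors, so $*$
is commutative and associative. For arbitrary $\phi,\psi$ we have, with the same
convention,
\begin{equation}\label{symstar}
(\sym\phi)*(\sym\psi)=\sym(\phi\,\psi).
\end{equation}

\subsection{Words}
Let $f_1,\ldots,f_\ell$ be the Chevalley generators of $\n$. We grade $U(\n)$ by
{\em content}, giving $f_a$ the content $\alpha_a$. For a word
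$w=(a_1,\ldots,a_n)$ in the letters $1,\ldots,\ell$, set
$$f_w=f_{a_1}f_{a_2}\cdots f_{a_n},\qquad
[f_w]=[\ldots[[f_{a_1},f_{a_2}],f_{a_3}],\ldots,f_{a_n}].$$
The content of $w$ is that of $f_w$. We call
$\alpha_{a_1}+\ldots+\alpha_{a_\nu}$, $1\le\nu\le n$, the {\em partial sums} of
$w$. They determine $w$. The bracket of two root vectors of $\n$ is nonzero exactly
when the sum of their contents is a root \cite[8.4]{hum}. Therefore
\begin{equation}\label{chain}
[f_w]\ne0\quad\Longleftrightarrow\quad\text{all partial sums of $w$ are roots.}
\end{equation}

\subsection{Two rational functions}
Put
$$P(s_1,\ldots,s_n)=\prod_{\nu=1}^{n-1}\frac1{s_\nu-s_{\nu+1}},\qquad
Q(b;x,y;c)=\frac{b-c}{(b-x)(b-y)(x-c)(y-c)}.$$
In particular $P(s_1)=1$. Since $(b-y)(x-c)-(b-x)(y-c)=(b-c)(x-y)$, we have
\begin{equation}\label{diamond}
P(b,x,y,c)+P(b,y,x,c)=Q(b;x,y;c).
\end{equation}

\section{The canonical differential form}

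Let $w=(a_1,\ldots,a_n)$ have content $k$. List the variables attached to $k$ as
$s_1,\ldots,s_n$, with $s_\nu$ of color $a_\nu$. The function
$$\la w\ra=\sym P(s_1,\ldots,s_n,z)\ \in\F_k$$
does not depend on the list chosen. For the empty word it equals $1$.

\begin{definition}
Let
\begin{equation}\label{words}
\Omega_k(z)=\sum_{w\text{ of content }k}\la w\ra\,f_w\ \in\F_k\otimes_{\CC} U(\n).
\end{equation}
The {\em canonical differential form} is $\Omega^{\g}_k=\Omega_k(0)\,dV_k$, where
$dV_k=\bigwedge_a\bigwedge_j dt^{(a)}_j$.
\end{definition}

This is the formula of \cite{sv}, which is also the starting point of \cite{rsv}
(Theorem 4.1 there). The factor $dV_k$ plays no role below, and we keep $z$
variable.

Choose an ordering $\beta_1<\ldots<\beta_m$ of the positive roots and, for each
positive root $\beta$, a nonzero vector $F_\beta\in\n$ of content $\beta$. The
monomials $F^p=F_{\beta_1}^{p_1}\cdots F_{\beta_m}^{p_m}$, $p\in\N^m$, are a basis
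of $U(\n)$. Hence
\begin{equation}\label{pbw}
\Omega_k(z)=\sum_{F^p\text{ of content }k}\omega_p\,F^p
\end{equation}
with unique $\omega_p\in\F_k$. We write $\eta_\beta$ for the coefficient of the
monomial $F_\beta$.

\begin{example}
For $sl_3$ with $\alpha_1<\alpha_1+\alpha_2<\alpha_2$, the expansions (\ref{words})
and (\ref{pbw}) of $\Omega_{\alpha_1+\alpha_2}(z)$ are the two sides of
$$\frac{f_1f_2}{(x_1-x_2)(x_2-z)}+\frac{f_2f_1}{(x_2-x_1)(x_1-z)}
=\frac{f_1f_2}{(x_1-z)(x_2-z)}+\frac{[f_2,f_1]}{(x_2-x_1)(x_1-z)}.$$
\end{example}

\section{Properties of the canonical form}

The results of this section hold for every simple $\g$ and every ordering of the
positive roots.

\subsection{The product formula}
A {\em shuffle} of two sequences is a way of interleaving them that keeps the order
within each. The next identity is well known; see \cite[Section 5.2]{rsv} and
\cite[Section 1]{loo}.

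\begin{lemma}\label{shuffle}
If $S$ and $T$ are disjoint sequences of distinct variables, then
$P(S,z)P(T,z)=\sum_R P(R,z)$, where $R$ runs over the shuffles of $S$ and $T$.
\end{lemma}

\begin{proof}
This is clear if $S$ or $T$ is empty. Otherwise write $S=(S',x)$, $T=(T',y)$, and
multiply
$$\frac1{(x-z)(y-z)}=\frac1{(y-x)(x-z)}+\frac1{(x-y)(y-z)}$$
by $P(S',x)P(T',y)$. We get
$$P(S,z)P(T,z)=\frac{P(S',x)P(T,x)}{x-z}+\frac{P(S,y)P(T',y)}{y-z}.$$
By induction on the total length, the two terms are the sums over the shuffles
ending in $x$ and in $y$, respectively.
\end{proof}

\begin{theorem}[Product formula]\label{product}
With $p!=p_1!\cdots p_m!$, we have
$$\omega_p=\frac1{p!}\ \eta_{\beta_1}^{*p_1}*\eta_{\beta_2}^{*p_2}*\cdots*
\eta_{\beta_m}^{*p_m}.$$
\end{theorem}

\begin{proof}
Let $\Delta:U(\n)\to U(\n)\otimes U(\n)$ be the algebra homomorphism with
$\Delta X=X\otimes1+1\otimes X$ for $X\in\n$. Let $c^w_{uv}$ be the number of
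shuffles of the words $u,v$ that spell $w$. Then
$$\Delta f_w=\sum_{u,v}c^w_{uv}\,f_u\otimes f_v,\qquad
\la u\ra*\la v\ra=\sum_w c^w_{uv}\,\la w\ra,$$
the latter by Lemma \ref{shuffle} and (\ref{symstar}). So the component of
$\Delta\Omega_{k+k'}(z)$ with contents $(k,k')$ is
$$\sum_{u,v}\big(\la u\ra*\la v\ra\big)\,f_u\otimes f_v
=\sum_{p,q}(\omega_p*\omega_q)\,F^p\otimes F^q .$$
By (\ref{pbw}) and the binomial theorem, the same component is
$\sum_{p,q}\frac{(p+q)!}{p!\,q!}\,\omega_{p+q}\,F^p\otimes F^q$. Thus
$(p!\,\omega_p)*(q!\,\omega_q)=(p+q)!\,\omega_{p+q}$. Now write $p$ as a sum of unit
vectors.
\end{proof}

For free Lie algebras, compare \cite[Theorem 5.3]{reut}.

\subsection{The action on the Cartan subalgebra}
A {\em splitting} of a positive root $\beta$ is an expression
$\beta=\gamma_1+\ldots+\gamma_n$ with $n\ge2$ and positive roots
$\gamma_1\le\ldots\le\gamma_n$. The PBW monomials of content $\beta$ are $F_\beta$
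and the products $F_{\gamma_1}\cdots F_{\gamma_n}$ given by the splittings.

\begin{lemma}\label{key}
Let $\beta$ be a positive root that contains $\alpha_a$ exactly once.
\begin{enumerate}
\item[(i)] If no splitting of $\beta$ has $\alpha_a$ in its first term, then
$$\eta_\beta F_\beta=\sum_w\la w\ra\,[f_w],$$
summed over the words of content $\beta$ that begin with $a$.
\item[(ii)] If no splitting of $\beta$ has $\alpha_a$ in its last term, then
$$\eta_\beta F_\beta=\frac1{x_a-z}\ \ad\big(\Omega_{\beta-\alpha_a}(x_a)\big)f_a,$$
where $\ad$ is the adjoint action of $U(\n)$ on $\g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $h\in\h$ with $[h,f_a]=f_a$ and $[h,f_b]=0$ for $b\ne a$. Then
$[h,F_\beta]=F_\beta$, and $[h,F_\gamma]=0$ if $\gamma$ does not contain $\alpha_a$.

(i) The rule $X\cdot Y=[X,Y]$, for $X\in\g$ and $Y\in\n$, makes $\g$ a right
$U(\n)$-module. We compute $h\cdot\Omega_\beta(z)$ twice. In (\ref{pbw}), the first
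factor of each monomial other than $F_\beta$ kills $h$, so we get
$\eta_\beta F_\beta$. In (\ref{words}), $h\cdot f_w$ equals $[f_w]$ if $w$ begins
with $a$, and is $0$ otherwise.

(ii) We compute $\ad(\Omega_\beta(z))(-h)$ in the same way. Now the last factor acts
first. From (\ref{pbw}) we get $\eta_\beta F_\beta$. From (\ref{words}) we get
$\sum_v\la v,a\ra\ad(f_v)f_a$, summed over the words $v$ of content
$\beta-\alpha_a$. Since $x_a$ is the only variable of color $a$, we have
$\la v,a\ra=(x_a-z)^{-1}\cdot\big(\la v\ra|_{z=x_a}\big)$.
\end{proof}

\section{The PBW expansions for the Lie algebras $A,B,C,D$}\label{abcd}

By Theorem \ref{product}, it remains to find the functions $\eta_\beta$. For each
series we record (1) the simple roots, (2) the positive roots, ordered as in
\cite{rsv}, and (3) words $w_\beta$ of content $\beta$. The root vectors are
$$F_\beta=[f_{w_\beta}],$$
except for the roots $2\e_i$, $i<r$, of $C_r$. Every initial subword of a listed
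word is again listed, so $F_\beta\ne0$ by (\ref{chain}). Throughout, $i<j$ whenever
both indices occur.

\subsection{The Lie algebra $A_{r-1}$}
\begin{enumerate}
\item $\alpha_i=\e_i-\e_{i+1}$ for $1\le i<r$.
\item The roots $\e_i-\e_j$ are ordered lexicographically by $(i,j)$.
\item $w_{\e_i-\e_j}=(j-1,j-2,\ldots,i)$.
\end{enumerate}

\begin{theorem}\label{ar}
In type $A_{r-1}$,
$$\eta_{\e_i-\e_j}=P(x_{j-1},x_{j-2},\ldots,x_i,z).$$
\end{theorem}

\subsection{The Lie algebra $B_r$}
\begin{enumerate}
\item $\alpha_i=\e_i-\e_{i+1}$ for $i<r$, and $\alpha_r=\e_r$.
\item The positive roots form rows, taken in the order $r,r-1,\ldots,1$. Row $i$ is
$$\e_i+\e_{i+1}<\ldots<\e_i+\e_r<\e_i<\e_i-\e_r<\ldots<\e_i-\e_{i+1}.$$
\item $w_{\e_i-\e_j}=(i,\ldots,j-1)$, \ $w_{\e_i}=(i,\ldots,r)$, \
$w_{\e_i+\e_j}=(i,\ldots,r,r,\ldots,j)$.
\end{enumerate}

\begin{theorem}\label{br}
In type $B_r$,
\begin{align*}
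\eta_{\e_i-\e_j}&=P(x_i,\ldots,x_{j-1},z),\qquad \eta_{\e_i}=P(x_i,\ldots,x_r,z),\\
\eta_{\e_i+\e_j}&=\tfrac12\sym\Big(P(x_i,\ldots,x_{r-1})\,
Q(x_{r-1};x_r,y_r;y_{r-1})\,P(y_{r-1},\ldots,y_j,z)\Big).
\end{align*}
For $j=r$, read $y_{r-1}$ as $z$ and omit the last factor.
\end{theorem}

\subsection{The Lie algebra $C_r$}
\begin{enumerate}
\item $\alpha_i=\e_i-\e_{i+1}$ for $i<r$, and $\alpha_r=2\e_r$.
\item The rows and their order are those of $B_r$, with the root $2\e_i$ in place of
the root $\e_i$.
\item $w_{\e_i-\e_j}=(i,\ldots,j-1)$, \ $w_{\e_i+\e_j}=(i,\ldots,r,r-1,\ldots,j)$, \
$w_{2\e_r}=(r)$. For $j=r$ the second word is $(i,\ldots,r)$. For $i<r$ we take the
nonzero vector
$$F_{2\e_i}=[F_{\e_i-\e_r},F_{\e_i+\e_r}]=(\ad F_{\e_i-\e_r})^2f_r.$$
\end{enumerate}

\begin{theorem}\label{cr}
In type $C_r$, we have $\eta_{2\e_r}=P(x_r,z)$ and, for $i<r$,
\begin{align*}
\eta_{\e_i-\e_j}&=P(x_i,\ldots,x_{j-1},z),\\
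\eta_{\e_i+\e_j}&=\sym P(x_i,\ldots,x_r,y_{r-1},\ldots,y_j,z),\\
\eta_{2\e_i}&=\tfrac12\sym\Big(P(x_i,\ldots,x_{r-1},x_r)\,
P(y_i,\ldots,y_{r-1},x_r)\,P(x_r,z)\Big).
\end{align*}
For $j=r$, the second line contains no $y$.
\end{theorem}

\subsection{The Lie algebra $D_r$}
\begin{enumerate}
\item $\alpha_1=\e_2+\e_1$, and $\alpha_j=\e_j-\e_{j-1}$ for $1<j\le r$.
\item The positive roots form rows, taken in the order $2,3,\ldots,r$. Row $j$ is
$$\e_j+\e_{j-1}<\ldots<\e_j+\e_1<\e_j-\e_1<\ldots<\e_j-\e_{j-1}.$$
\item $w_{\e_j-\e_i}=(j,\ldots,i+1)$, \ $w_{\e_j+\e_1}=(j,\ldots,3,1)$, and for $i>1$
$$w_{\e_j+\e_i}=(j,\ldots,3,2,1,3,\ldots,i).$$
The run $j,\ldots,3$ is empty if $j=2$, and the run $3,\ldots,i$ is empty if $i=2$.
\end{enumerate}

\begin{theorem}\label{dr}
In type $D_r$,
$$\eta_{\e_j-\e_i}=P(x_j,\ldots,x_{i+1},z),\qquad
\eta_{\e_j+\e_1}=P(x_j,\ldots,x_3,x_1,z),$$
and for $i>1$
$$\eta_{\e_j+\e_i}=\sym\Big(P(x_j,\ldots,x_3)\,Q(x_3;x_2,x_1;y_3)\,
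P(y_3,\ldots,y_i,z)\Big).$$
For $i=2$, read $y_3$ as $z$ and omit the last factor.
\end{theorem}

\subsection{The proofs of Theorems \ref{ar}--\ref{dr}}\label{proofs}
For simple roots the formulas hold because $\Omega_{\alpha_a}(z)=f_a/(x_a-z)$. In
Steps 1 and 2, $\beta$ is a positive root that is neither simple nor a root $2\e_i$
of $C_r$, and $a$ is the first letter of $w_\beta$. This letter occurs only once in
$w_\beta$.

\medskip\noindent{\em Step 1: Lemma \ref{key}(i) applies.}
In type $A$, a splitting of $\e_i-\e_j$ cuts $\{i,\ldots,j-1\}$ into at least two
intervals. Its first term is the leftmost interval, which misses $a=j-1$.

In types $B$ and $C$, row $a$ consists of the roots whose lowest numbered simple root
is $\alpha_a$. In type $D$ we have $a\ge3$, and the same holds with ``highest'' in
place of ``lowest''. In all three types $\beta$ lies in row $a$. Hence in a splitting
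of $\beta$, the one term containing $\alpha_a$ lies in row $a$, and the other terms
lie in earlier rows. So that term is not the first.

\medskip\noindent{\em Step 2: the surviving words.}
Let $w$ have content $\beta$, begin with $a$, and satisfy $[f_w]\ne0$; the word
$w_\beta$ is an example. By (\ref{chain}) the partial sums of $w$ are roots. Each
contains $\alpha_a$ once and contains only simple roots that occur in $\beta$. In
type $A$ they therefore have the form $\e_{i'}-\e_j$. In the other types they lie in
row $a$ and differ from $2\e_a$. These roots have distinct heights (the height
decreases along the row), with the single exception of the pair $\e_a\pm\e_1$ in
type $D$.

The $\nu$th partial sum of a word has height $\nu$. Thus $w$ and $w_\beta$ have the
same partial sums, unless $\g$ is of type $D$ and $\beta$ is higher than
$\e_a\pm\e_1$, that is, $\beta=\e_j+\e_i$ with $i>1$. In that case there is exactly
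one more word $w'_\beta$, obtained from $w_\beta$ by interchanging the adjacent
letters $2$ and $1$. Since $[f_1,f_2]=0$, we have $[f_{w'_\beta}]=F_\beta$.
Lemma \ref{key}(i) now gives
$$\eta_\beta=\begin{cases}
\la w_\beta\ra+\la w'_\beta\ra&\text{for $\beta=\e_j+\e_i$, $i>1$, in type $D$,}\\
\la w_\beta\ra&\text{otherwise.}\end{cases}$$
In the first case, (\ref{diamond}) turns this into the stated formula. For
$\e_i+\e_j$ in type $B$, we average $P(x_i,\ldots,x_r,y_r,\ldots,y_j,z)$ over the
exchange $x_r\leftrightarrow y_r$ inside $\sym$, and use (\ref{diamond}) again. In
all other cases $\la w_\beta\ra$ is the stated formula by definition.

\medskip\noindent{\em Step 3: the roots $2\e_i$, $i<r$, of $C_r$.}
Put $\delta=\e_i-\e_r$, so that $2\e_i=2\delta+\alpha_r$ contains $\alpha_r$ once. In
a splitting of $2\e_i$, exactly two terms lie in row $i$, and they are the last two.
If the last term contained $\alpha_r$, then by the order of the row so would the term
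before it, which is impossible. Hence Lemma \ref{key}(ii) applies with $a=r$:
$$\eta_{2\e_i}F_{2\e_i}=\frac1{x_r-z}\ \ad\big(\Omega_{2\delta}(x_r)\big)f_r.$$
Expand $\Omega_{2\delta}(x_r)$ by (\ref{pbw}). A PBW monomial of content $2\delta$
also ends in two factors from row $i$, namely $F_{\e_i-\e_{j'}}F_{\e_i-\e_j}$ with
$j\le j'$. If $j<r$, it kills $f_r$, because $\e_i-\e_j+2\e_r$ is not a root. If
$j=r$, then $j'=r$ and the monomial is $F_\delta^2$. This monomial sends $f_r$ to
$F_{2\e_i}$, and its coefficient is given by Theorem \ref{product}. Therefore
$$\eta_{2\e_i}=\frac1{2(x_r-z)}\cdot\Big((\eta_\delta*\eta_\delta)\big|_{z=x_r}\Big).$$
By Step 2, $\eta_\delta=P(x_i,\ldots,x_{r-1},z)$, and we obtain the stated formula.
\qed

\begin{remark}
Theorems \ref{product} and \ref{ar}--\ref{dr} show that, in the classical types, the
poles of $\Omega^{\g}_k$ lie on the hyperplanes $t^{(a)}_\mu=0$ and on the hyperplanes
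$t^{(a)}_\mu=t^{(b)}_\nu$ with $a,b$ adjacent in the Dynkin diagram. This is the
consequence drawn in \cite{rsv} for the Bethe ansatz.
\end{remark}

\section{Appendix: Comparison of normalizations}

This section is not used in the proofs. It translates our formulas to the root
vectors in the preprint version of \cite{rsv}, where $z=0$. Where an index in a
formula there disagrees with the accompanying diagram, we follow the diagram. Note
that replacing $F_\beta$ by $cF_\beta$ replaces $\eta_\beta$ by $\eta_\beta/c$ and
does not affect the other $\eta_\gamma$.

In \cite{rsv} brackets are nested from the right:
$[f_w]'=[f_{a_1},[f_{a_2},\ldots,[f_{a_{n-1}},f_{a_n}]\ldots]]$. If $X$ commutes with
$f_{b_2},\ldots,f_{b_n}$, the Jacobi identity gives
\begin{equation}\label{jacobi}
[X,[f_{(b_1,\ldots,b_n)}]]=[\ldots[[X,f_{b_1}],f_{b_2}],\ldots,f_{b_n}].
\end{equation}
Hence $[f_w]'=[f_w]$ if $w$ runs along a path in the Dynkin diagram without
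repetition, and reversing such a word of length $n$ multiplies its bracket by
$(-1)^{n-1}$. With $X=F_{\e_i}$, identity (\ref{jacobi}) also shows that the vector
$[[f_{(i,\ldots,r)}],[f_{(r,\ldots,j)}]]$ used in \cite{rsv} for type $B$ is our
$F_{\e_i+\e_j}$. So the root vectors of \cite{rsv} equal ours outside the following
three families.

\begin{enumerate}
\item[(a)] In type $B$, for $\beta=\alpha_i+\ldots+\alpha_{j-1}$ with $j\le r+1$, the
word in \cite{rsv} is the reverse of $w_\beta$. This gives $c=(-1)^{j-i-1}$.

\item[(b)] In type $C$, for $\beta=\e_i+\e_j$ with $j<r$, we have
$[f_{w_\beta}]'=2F_\beta$. Indeed, acting on $h$ as in Lemma \ref{key}(i) and using
Step 2, we see that $c$ is the coefficient of the word $w_\beta$ when the commutators
in $[f_{w_\beta}]'$ are multiplied out. This word arises twice, once for each position
that the innermost letter $j$ can take. The numbers of letters to its right are $0$
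and $2(r-j)$, so both signs are positive.

\item[(c)] In type $D$, for $\beta=\e_j+\e_i$ with $i>1$, we have $[f_{w_\beta}]'=0$,
since an inner bracket has content $2\e_i$. Here the bracket has to be read as nested
from the left, which is the convention of \cite{frv}.
\end{enumerate}

With brackets nested from the left, (b) and (c) disappear, and the formulas of
\cite{rsv} agree with ours up to three corrections. The sign in (a) must be inserted.
The numerator of $\eta_{\e_i+\e_j}$ in type $B$ must be negated, in accordance with
(\ref{diamond}). The formula for $\eta_{2\e_i}$, $i<r$, needs the factor $\frac12$.

\begin{example}
The first and the third corrections can be seen in rank two. In $B_2$,
$$\Omega_{\alpha_1+\alpha_2}(z)=\big(\la1,2\ra+\la2,1\ra\big)\,f_2f_1
-\la1,2\ra\,[f_2,f_1].$$
In $C_2$, the monomials $f_2f_1^2$, $f_1f_2f_1$, $f_1^2f_2$ are linearly independent.
Among the PBW monomials $f_2f_1^2$, $[f_1,f_2]f_1$, $[f_1,[f_1,f_2]]$, only the last
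involves $f_1^2f_2$, and it does so with coefficient $1$. Hence
$$\eta_{2\e_1}=\la1,1,2\ra=\frac1{(x_1-x_2)(y_1-x_2)(x_2-z)}.$$
This function is already symmetric in $x_1,y_1$, so applying $\sym$ would double it.
\end{example}

\end{document}
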